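\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{Uniformity Testing with Unanimous Decisions\\ over Arbitrary Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nodes of a network hold independent samples from an unknown distribution on $n$ symbols. After $r$ rounds of communication, they declare it uniform only if no node raises an alarm. The smallest distance $\eps$ from uniformity that can be detected in this way is characterized for every graph and every allocation of samples, up to universal constant factors in $\eps$ and $r$. Without communication, this closes the gap between the tester of Fischer, Meir, and Oshman and the lower bound of Meir, Minzer, and Oshman. For small $\eps$ and $k\ge2$ nodes with $\log k\le1/\eps$, the optimal number of samples per node is of order $\eps^{-2}\min\{\sqrt{n/\log k},\,n/\log k\}$. For much larger $k$, the earlier tester can be suboptimal by a factor polynomial in $n$. The optimal distance is also determined for privately randomized nodes that do not communicate, when rejection requires $T\le k/2$ alarms.
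\end{abstract}

\section{Introduction}
Many monitoring networks follow a simple convention: any sensor may raise an alarm, and the system is considered normal only if none does. This \emph{unanimous} rule, also called the AND rule, needs no counting and no decision center. It has a statistical price, because all sensors share one false-alarm budget. We determine this price for \emph{uniformity testing}, where one must decide whether a probability mass function (pmf) on $n$ symbols is uniform or at $\ell_1$-distance at least $\eps$ from uniform. For a single observer, $\Theta(\sqrt n/\eps^2)$ samples are necessary and sufficient \cite{Paninski,VV}.

The network problem was introduced by Fischer, Meir, and Oshman \cite{FMO}. For $k$ nodes that do not communicate, they gave a unanimous tester with
\begin{equation}\label{eq:FMO}
O\Big(\eps^{-2}\sqrt{n/k^{\Theta(\eps^2)}}\Big)
\end{equation}
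samples per node. They also gave a tester for the LOCAL model, where neighbors exchange messages of unrestricted length. Their lower bound concerns the case without communication. Meir, Minzer, and Oshman \cite{MMO} determined the sample complexity when a referee may apply any function to the local decisions. For the unanimous rule they proved the lower bound
\begin{equation}\label{eq:MMO}
\Omega\big(\eps^{-2}\sqrt n/\log^2k\big),\qquad k\le 2^{c/\eps},
\end{equation}
and they extended it to rules that reject after a small number $T$ of alarms. These results leave open the true dependence on $k$ and $T$, the optimality of \eqref{eq:FMO} for larger $k$, and the number of rounds that a given network needs.

Related works limit the length of the messages \cite{ACT,DGKR,Meir}, or study the combination of real-valued statistics in a Gaussian model \cite{Szabo}. Centralized testing with small error probabilities is treated in \cite{DGPP,Kim}. The unanimous rule leads to a different regime, in which a node's probabilities of false alarm and of detection are \emph{both} small, and their ratio matters.

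In this paper, we answer the three questions above up to constant factors in the distance and in the number of rounds. We define an explicit quantity $s_r$ from the numbers of samples in the balls of radius $r$. We then prove that the smallest distance $\eps_r^*$ detectable in $r$ rounds satisfies
\begin{equation}\label{eq:main}
\eps^*_{2r}\le \frac{C}{s_r}\qquad\text{and}\qquad \eps^*_r\ge\frac{c}{s_{108r}}
\end{equation}
on every graph. For $r=0$ this shows that neither \eqref{eq:FMO} nor \eqref{eq:MMO} is tight. If $\log k\le\min\{n,1/\eps\}$, the gain over a single observer is of order $\sqrt{\log k}$. If $\log k\ge C\eps^{-1}\log n$, then $O(1/\eps)$ samples per node suffice.

Our scheme follows \cite{FMO} in building the network test from local tests that reject rarely, and in amplifying them by repetition. One of our local tests compares two batches of samples, as in \cite{DGKR}, and we reduce to two-level alternatives by majorization, as in \cite{DGPP}. The converse uses the perturbations of Paninski \cite{Paninski}. Its main difficulty is that the views of different nodes overlap. We handle this by counting only those alarms that are not preceded by a nearby alarm. Reimer's inequality \cite{Reimer} controls their number on any graph.

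\subsection{Notation}
We write $[n]=\{1,\dots,n\}$, with $n\ge2$, and $u$ for the uniform pmf on $[n]$. A pmf $p$ is \emph{$\eps$-far} if $\|p-u\|_1\ge\eps$. Probability and expectation for independent samples from $p$ are $P_p$ and $\E_p$. A \emph{test} $\phi$ maps samples to a probability of rejection, and its \emph{level} is $\E_u\phi$. To \emph{thin} a test is to multiply it by a number in $[0,1]$. Logarithms are natural. The letters $c$ and $C$ denote positive universal constants, which may change between occurrences unless they carry a subscript. We write $x\asymp y$ if $cy\le x\le Cy$. We repeatedly use the fact that every binomial or Poisson law has an integer median within $\log2$ of its mean \cite{Hamza}.

\subsection{Paper Outline}
Section~\ref{sec:problem} defines the problem and the quantity $s_r$. Sections~\ref{sec:scheme} and \ref{sec:converse} contain the scheme and the converse. Section~\ref{sec:special} evaluates them for two networks, and Section~\ref{sec:threshold} treats threshold rules. Section~\ref{sec:conclusion} lists what remains open. The longer proofs are in the appendices.

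\section{Detailed Problem Description}\label{sec:problem}
Consider a finite undirected graph with $k$ nodes. Node $v$ holds $q_v\ge0$ samples, and all samples are drawn independently from $p$. Let $\cB(v,r)$ be the set of nodes within distance $r$ of $v$, and let $w_r(v)$ be the number of samples that they hold.

In an \emph{$r$-round protocol}, each node $v$ decides whether to raise an alarm from the samples in $\cB(v,r)$ and from a common random seed that is independent of the samples. The decision functions may depend on the node, the graph, the allocation $(q_v)$, $n$, and $\eps$. This is the LOCAL model on a known network. The network \emph{rejects} if at least one node raises an alarm.

\begin{definition}\label{def:eps}
A distance $\eps\in(0,1]$ is \emph{achievable} in $r$ rounds if some $r$-round protocol rejects with probability at most $1/3$ under $u$, and with probability at least $2/3$ under every $\eps$-far pmf. The infimum of the achievable distances is denoted by $\eps_r^*$. If there are none, $\eps_r^*:=1$.
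\end{definition}

For real numbers $q\ge s\ge1$, define
\begin{equation}\label{eq:J}
J(s,q):=\min\Big\{s^2\log\Big(1+\frac{ns^2}{q^2}\Big),\ s\log\Big(1+\frac{ns}{q}\Big)\Big\},
\end{equation}
and set $J(s,q):=\infty$ for $0\le q<s$. Informally, $e^{-J(s,q)}$ is the chance that $q$ uniform samples favor an alternative at distance $1/s$ by a constant factor. Define further
\[
F(s,q):=\frac1{e^{J(s,q)}-1},\qquad f(s,q):=\frac{F(s,q)}{q},\qquad f(s,0):=0 .
\]

\begin{definition}
The \emph{resolution} of the network at radius $r$ is
\begin{equation}
s_r:=\sup\big(\{1\}\cup\{s\ge1\colon\Psi_r(s)\ge1\}\big),\qquad\text{where}\quad \Psi_r(s):=\sum_v q_v\,f\big(s,w_r(v)\big).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:J}
The following hold for $s\ge1$.
\begin{enumerate}
\item[(i)] $J$ is nondecreasing in $s$ and nonincreasing in $q$, and $J(Ks,q)\ge J(Ks,Kq)\ge KJ(s,q)$ for $K\ge1$.
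\item[(ii)] $f(s,q)$ is nondecreasing in $q$.
\item[(iii)] If $J(s,q)\ge\log2$, then $q^2/n\le2s^4$.
\item[(iv)] If $1\le J_0\le s$ and $J(s,q)\le J_0$, then $q\ge\sqrt n\,s^2/(2J_0)$.
\end{enumerate}
In particular, $\Psi_r(s)$ is nonincreasing in $s$ and nondecreasing in $r$.
\end{lemma}
\begin{IEEEproof}
Part (i) is immediate from \eqref{eq:J}. For $a\ge1$, the function $((1+y)^a-1)/y$ is nondecreasing in $y>0$. Hence $q(e^{J(s,q)}-1)$ is nonincreasing in $q$, which gives (ii). Part (iii) is trivial if $q<s$, and otherwise follows from
\begin{equation}\label{eq:Jupper}
J(s,q)\le ns^4/q^2,\qquad q\ge s .
\end{equation}
For (iv), note that $\log(1+y)\le x\le1$ implies $y\le2x$. Thus $ns^4\le2J_0q^2$ or $ns^2\le2J_0q$.
\end{IEEEproof}

\section{A Testing Scheme}\label{sec:scheme}
\subsection{The Local Test}
We first give a test for a single node. It rejects rarely, but more often under every $\eps$-far pmf than under $u$.

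\begin{proposition}[Local Test]\label{prop:test}
There are constants $c_1\le1\le C_1$ with the following property. If $C_1\le s\le q/C_1$ and $0<\eps\le1/s$, then some test $\phi$ on $q$ samples satisfies
\[
\E_u\phi\ge c_1e^{-C_1J(s,q)}\qquad\text{and}\qquad \E_p\phi\ge(1+c_1\eps^2s^2)\,\E_u\phi\quad\text{for all $\eps$-far $p$}.
\]
\end{proposition}
\begin{IEEEproof}See Appendix~\ref{app:test}.\end{IEEEproof}

The two terms in \eqref{eq:J} correspond to two kinds of evidence. The first is an excess of about $s^2$ colliding pairs, spread over many symbols. The second is an excess of about $s$ copies of one symbol.

\subsection{The Network Scheme}
Fix constants in the following order. Let $\kappa$ be an integer with $(1+c_1)^\kappa\ge4$, and let $J_0\ge1$ satisfy $c_1^\kappa e^{J_0/2}\ge2$. Let $K\ge2\kappa C_1$ be so large that $K^2\sqrt n/(2J_0\eps^2)$ samples suffice for centralized testing with error probabilities $1/3$ \cite{VV}. The scheme applies to any $s\ge\max\{KC_1,J_0\}$ with $\Psi_r(s)\ge1$, and tests at distance $\eps=K/s$.

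\underline{\textit{Clustering}:} Scan the nodes in order of decreasing $w_r$. Make a node a \emph{center} if its $r$-ball is disjoint from those of all earlier centers. Every node $v$ can then be assigned to a center $i$ within distance $2r$ such that $w_r(i)\ge w_r(v)$. Let $g_i$ be the number of samples held by the nodes assigned to $i$. By Lemma~\ref{lem:J}(ii),
\[
1\le\Psi_r(s)\le\sum_i g_i\,f(s,w_r(i))\le\sum_i\big[F(s,g_i)+F(s,w_r(i))\big].
\]
Take as \emph{clusters} either the sets of assigned nodes or the balls $\cB(i,r)$, whichever gives the larger sum. The clusters are disjoint, and their sample sizes $m_i$ satisfy
\begin{equation}\label{eq:clusters}
\sum_iF(s,m_i)\ge1/2 .
\end{equation}
Put $J_i:=J(s,m_i)$, and discard the clusters with $J_i=\infty$.

\underline{\textit{Communication}:} Each center collects the samples of its cluster, which takes $2r$ rounds. Nodes that are not centers never raise an alarm.

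\underline{\textit{Decision}:} If some $J_i\le J_0$, one such center runs the centralized tester and the others stay silent. Otherwise, each center $i$ forms $\kappa$ disjoint blocks of $\lfloor m_i/\kappa\rfloor$ samples and applies Proposition~\ref{prop:test} to each, with parameter $s/K$. It raises a tentative alarm if all $\kappa$ blocks reject. Let $\alpha_i$ be the probability of this event under $u$. Each tentative alarm is confirmed, independently, with probability $1/(3\sum_i\alpha_i)$.

\subsection{Achievable Distance}
\begin{theorem}[Achievability]\label{thm:ach}
For every graph, allocation, and $r\ge0$, we have $\eps^*_{2r}\le C/s_r$. Private randomness suffices.
\end{theorem}
\begin{IEEEproof}
Since $\eps^*_{2r}\le1$, we may assume that $s_r$ is large. We run the scheme with $s=s_r/2$. If some $J_i\le J_0$, that center has enough samples by Lemma~\ref{lem:J}(iv).

Otherwise, $\lfloor m_i/\kappa\rfloor\ge C_1m_i/K\ge C_1s/K$, so Proposition~\ref{prop:test} applies. By Lemma~\ref{lem:J}(i), $J(s/K,\lfloor m_i/\kappa\rfloor)\le J_i/K$. Therefore
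\[
\alpha_i\ge c_1^\kappa e^{-J_i/2}\ge2e^{-J_i}\ge F(s,m_i).
\]
By \eqref{eq:clusters}, the confirmation probability is at most one. The alarm probabilities sum to $1/3$ under $u$, and to at least $4/3$ under any $\eps$-far pmf. The alarms are independent, so in the latter case the network accepts with probability at most $e^{-4/3}<1/3$.
\end{IEEEproof}

\section{A Matching Converse}\label{sec:converse}
We use the alternatives of \cite{Paninski}. Let $z_1,\dots,z_{\lfloor n/2\rfloor}$ be independent uniform signs. Put $\zeta_z(2i-1):=z_i$ and $\zeta_z(2i):=-z_i$, and put $\zeta_z(n):=0$ if $n$ is odd. For $0<\delta\le1/2$, the pmf $(1+\delta\zeta_z)/n$ is $(2\delta/3)$-far. We write $\bar P$ and $\bar\E$ for the mixture in which $z$ is drawn once and all samples are then drawn from this pmf.

For any collection of samples $(X_a)$, the likelihood ratio of $\bar P$ to $P_u$ is
\[
\ell=\sum_{\cS}\ell_\cS,\qquad \ell_\cS:=\E_z\prod_{a\in\cS}\delta\zeta_z(X_a),
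\]
where $\cS$ ranges over the subsets of the collection. Under $P_u$, averaging $\ell_\cS$ over any one of its arguments gives zero. The $\ell_\cS$ are therefore orthogonal. If $z'$ is an independent copy of $z$, then $\E_u\ell_\cS^2=\E[(\frac{2\delta^2}{n}\sum_iz_iz_i')^{|\cS|}]$. This vanishes for odd $|\cS|$. Comparison with Gaussian moments gives
\begin{equation}\label{eq:ES}
\E_u\ell_\cS^2\le\frac{(2j)!}{j!}\Big(\frac{\delta^4}{n}\Big)^j,\qquad|\cS|=2j .
\end{equation}
Summing over the nonempty subsets of $q$ samples, we obtain
\begin{equation}\label{eq:chi}
\E_u(\ell-1)^2\le e^{\delta^4q(q-1)/n}-1 .
\end{equation}
For rare events we need the following sharper bound.

\begin{proposition}[Local Converse]\label{prop:local}
There are constants $c_2,C_2$ such that, if $s\ge1$, $J(s,q)\ge\log2$, and $\delta\le c_2/s$, every test $\phi$ on $q$ samples satisfies
\[
\bar\E\phi-\E_u\phi\le C_2\delta^2s^2\big(\E_u\phi+e^{-2J(s,q)}\big).
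\]
\end{proposition}
\begin{IEEEproof}See Appendix~\ref{app:local}.\end{IEEEproof}

\begin{theorem}[Converse]\label{thm:conv}
For every graph, allocation, and $r\ge0$, we have $\eps_r^*\ge c/s_{108r}$.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:conv}.\end{IEEEproof}

Theorems~\ref{thm:ach} and \ref{thm:conv} establish \eqref{eq:main}. In particular, common randomness and overlapping views gain at most constant factors in $\eps$ and $r$ over independent tests on disjoint clusters.

\section{Two Special Cases}\label{sec:special}
\subsection{Special Case 1: No Communication}
Let $q^*(n,k,\eps)$ be the least $q$ for which $\eps$ is achievable in zero rounds by $k$ nodes with $q$ samples each. Define
\[
Q(\eps):=\frac1\eps\max\left\{1,\ \min\left\{\sqrt{\frac{n}{(k+1)^{\eps^2}-1}},\ \frac{n}{(k+1)^{\eps}-1}\right\}\right\}.
\]

\begin{corollary}\label{cor:zero}
There is a constant $C$ such that, for all $n\ge2$, $k\ge1$, and $\eps\le1/C$,
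\begin{equation}\label{eq:zero}
Q(C\eps)\le q^*(n,k,\eps)\le\lceil Q(\eps/C)\rceil .
\end{equation}
If moreover $L:=\log(k+1)\le1/\eps$, then
\begin{equation}\label{eq:zerosimple}
q^*(n,k,\eps)\asymp\frac1{\eps^2}\min\Big\{\sqrt{\frac nL},\ \frac nL\Big\}.
\end{equation}
\end{corollary}
\begin{IEEEproof}
Here $\Psi_0(s)=kF(s,q)$. This is at least one if and only if $J(s,q)\le L$, that is, $q\ge Q(1/s)$. Since $\eps_0^*\asymp1/s_0$, we obtain \eqref{eq:zero}. Then \eqref{eq:zerosimple} follows because $e^x-1\asymp x$ for bounded $x>0$.
\end{IEEEproof}

\begin{remark}
Let $\log k$ be a sufficiently large constant multiple of $\eps^{-1}\log n$. Then \eqref{eq:zero} gives $q^*\asymp1/\eps$, whereas \eqref{eq:FMO} equals $\eps^{-2}n^{1/2-O(\eps)}$.
\end{remark}

\subsection{Special Case 2: A Ring with One Sample per Node}
\begin{corollary}\label{cor:ring}
Consider a cycle of $k$ nodes with one sample each, and put $L:=\log(k\eps^2/\sqrt n)$. If $C\le L\le\min\{n,c/\eps\}$, the least number of rounds in which $\eps$ is achievable is $\asymp\sqrt n/(\eps^2\sqrt L)$.
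\end{corollary}
\begin{IEEEproof}
With $w=\min\{2r+1,k\}$, we have $\Psi_r(s)=kf(s,w)$. This is nondecreasing in $w$, and it is at least one if and only if $J(s,w)\le\log(1+k/w)$. Let $s$ be a fixed multiple of $1/\eps$, and put $w_0:=\sqrt n s^2$. For suitable $c$ and $C$, we have $L/2\le\log(1+k/w_0)\le2L$ and $20L\le s$.

At $w=w_0\sqrt{2/L}$, inequality \eqref{eq:Jupper} gives $J(s,w)\le L/2\le\log(1+k/w)$. At $w=w_0/(20\sqrt L)$, both terms of \eqref{eq:J} are at least $10L$, whereas $\log(1+k/w)\le2L+\log(20\sqrt L)<10L$. Both values of $w$ are at least $20$. Apply Theorem~\ref{thm:ach} with a large multiple and Theorem~\ref{thm:conv} with a small one.
\end{IEEEproof}

\section{Threshold Rules}\label{sec:threshold}
Suppose now that $k$ nodes hold $q\ge1$ samples each, do not communicate, and use only private randomness. They may use different tests. The network rejects if at least $T$ nodes raise an alarm. Define $\eps^*_{\mathrm{thr}}$ for this model as in Definition~\ref{def:eps}, and put
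\[
\sigma:=\sup\big(\{1\}\cup\{s\ge1\colon J(s,q)\le\log(1+k/T)\}\big),\qquad\lambda:=\frac{q(q-1)}n .
\]

\begin{theorem}[Threshold Rules]\label{thm:thr}
For all integers $1\le T\le k/2$,
\[
\eps^*_{\mathrm{thr}}\asymp(1+\Xi)^{-1/2},\qquad\text{where}\quad\Xi:=\min\big\{\sqrt T\,\sigma^2,\ \sqrt{k\lambda}\big\}.
\]
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:thr}.\end{IEEEproof}

For example, let $L:=\log(1+k/T)$, and assume that $L\le n$ and $TL^4\le c/\eps^4$. Then the optimal number of samples per node is $\asymp\sqrt n/(\eps^2\sqrt{TL})$.

\section{Concluding Remarks}\label{sec:conclusion}
The performance of unanimous uniformity testing is determined by the numbers of samples in the balls of the network. The characterization holds up to constant factors in $\eps$ and $r$, which we have not optimized. It therefore gives no lower bound when $\eps$ exceeds a universal constant. When $\log k\gg1/\eps$, it also leaves open the constants in the exponents of $k$ in \eqref{eq:zero}. The converse applies equally when the nodes do not know the graph, but the scheme uses this knowledge. Threshold rules with common randomness or with $T>k/2$ are not treated.

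\begin{thebibliography}{99}
\bibitem{Paninski} L.~Paninski, ``A coincidence-based test for uniformity given very sparsely sampled discrete data,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~10, 2008.
\bibitem{VV} G.~Valiant and P.~Valiant, ``An automatic inequality prover and instance optimal identity testing,'' \emph{SIAM J. Comput.}, vol.~46, no.~1, 2017.
\bibitem{FMO} O.~Fischer, U.~Meir, and R.~Oshman, ``Distributed uniformity testing,'' in \emph{Proc. ACM PODC}, 2018.
\bibitem{MMO} U.~Meir, D.~Minzer, and R.~Oshman, ``Can distributed uniformity testing be local?'' in \emph{Proc. ACM PODC}, 2019.
\bibitem{ACT} J.~Acharya, C.~L. Canonne, and H.~Tyagi, ``Distributed simulation and distributed inference,'' arXiv:1804.06952, 2018.
\bibitem{DGKR} I.~Diakonikolas, T.~Gouleakis, D.~M. Kane, and S.~Rao, ``Communication and memory efficient testing of discrete distributions,'' in \emph{Proc. COLT}, 2019.
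\bibitem{Meir} U.~Meir, ``Comparison graphs: A unified method for uniformity testing,'' in \emph{Proc. ITCS}, 2021.
\bibitem{Szabo} B.~Szab\'o, A.~van der Vaart, L.~Vuursteen, and H.~van Zanten, ``Optimal testing using combined test statistics across independent studies,'' arXiv:2310.19541, 2023.
\bibitem{DGPP} I.~Diakonikolas, T.~Gouleakis, J.~Peebles, and E.~Price, ``Sample-optimal identity testing with high probability,'' in \emph{Proc. ICALP}, 2018.
\bibitem{Kim} I.~Kim, ``High-confidence minimax testing with prescribed errors,'' arXiv:2606.31593, 2026.
\bibitem{Reimer} D.~Reimer, ``Proof of the van den Berg--Kesten conjecture,'' \emph{Combin. Probab. Comput.}, vol.~9, no.~1, 2000.
\bibitem{Hamza} K.~Hamza, ``The smallest uniform upper bound on the distance between the mean and the median of the binomial and Poisson distributions,'' \emph{Statist. Probab. Lett.}, vol.~23, no.~1, 1995.
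\bibitem{Rinott} Y.~Rinott, ``Multivariate majorization and rearrangement inequalities with some applications to probability and statistics,'' \emph{Israel J. Math.}, vol.~15, 1973.
\bibitem{JP} K.~Joag-Dev and F.~Proschan, ``Negative association of random variables with applications,'' \emph{Ann. Statist.}, vol.~11, no.~1, 1983.
\bibitem{ET} P.~Erd\H{o}s and P.~Tetali, ``Representations of integers as the sum of $k$ terms,'' \emph{Random Structures Algorithms}, vol.~1, no.~3, 1990.
\bibitem{Hoeffding} W.~Hoeffding, ``On the distribution of the number of successes in independent trials,'' \emph{Ann. Math. Statist.}, vol.~27, no.~3, 1956.
\end{thebibliography}

\appendices

\section{Proof of Proposition~\ref{prop:test}}\label{app:test}
If $q>s^2\sqrt n$, we keep only $\lfloor s^2\sqrt n\rfloor\ge C_1s$ samples. By \eqref{eq:Jupper}, the new value of $J$ is at most $4$, which affects only $c_1$. We may thus assume that
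\begin{equation}\label{eq:qsmall}
q^2/n\le s^4,\qquad\text{and hence}\qquad q/n\le s^2 .
\end{equation}

\subsection{Reduction to One Mixture}
Put $\delta:=\eps/16$. Let $\xi$ be a uniformly random vector of length $n$ with $\lfloor n/2\rfloor$ entries $1$, $\lfloor n/2\rfloor$ entries $-1$, and any remaining entry $0$. Put $p_\xi:=(1+\delta\xi)/n$, and let $P^\circ$ be the law of $q$ samples from the random pmf $p_\xi$. We claim that it suffices to find a test with the required level whose rejection probability under $P^\circ$ is at least $1+\delta^2s^2$ times its level.

Given such a test, let $\phi$ be the Neyman--Pearson test of $P_u$ against $P^\circ$ with the same level. Its power under $P^\circ$ is no smaller. The likelihood ratio $\E_\xi\prod_x(1+\delta\xi_x)^{N_x}$ is a symmetric convex function of the symbol counts $(N_x)$, and is therefore Schur-convex. So is $\phi$, which is a nondecreasing function of it. By \cite{Rinott}, the expectation of a Schur-convex function of multinomial counts is a Schur-convex function of the underlying pmf.

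It remains to check that every $\eps$-far $p$ majorizes $p_\xi$. The sum of the $j$ largest entries of $p-u$ is concave in $j$, vanishes at $j=0$ and $j=n$, and has maximum at least $\eps/2$. It is thus at least $(\eps/2)\min\{j,n-j\}/n$. The corresponding sum for $p_\xi-u$ equals $\delta\min\{j,n-j\}/n$. Hence $\E_p\phi\ge\E_{p_\xi}\phi$ for every $\xi$, which proves the claim.

\subsection{Two Binomial Estimates}
Each of our two tests computes a statistic $H$ with law $\Bin(m,\rho)$ under $P_u$, where $\rho\le1/2$. Under $P^\circ$, its law is a mixture of the laws $\Bin(m,\rho(1+\Delta))$ over a random $\Delta$ with $|\Delta|\le\delta$. With $\nu:=m\rho$, the test rejects if $H\ge\nu+t$, where $1\le t\le m/8$.

The level $\alpha$ of such a test satisfies
\begin{equation}\label{eq:level}
\alpha\ge\tfrac14\exp\big(-32\,t\log(1+t/\nu)\big).
\end{equation}
To see this, put $\rho':=\rho+2t/m\le3/4$. By the median bound, the test rejects with probability at least $1/2$ under $\Bin(m,\rho')$. With $d$ denoting binary relative entropy, data processing gives
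\[
\tfrac12\log\tfrac1\alpha-\log2\le m\,d(\rho'\|\rho)\le m(\rho'-\rho)\log\frac{\rho'(1-\rho)}{\rho(1-\rho')}\le2t\log\Big(1+\frac{8t}\nu\Big),
\]
and \eqref{eq:level} follows.

Next, let $\Lambda(h)$ be the ratio of the probabilities of $H=\nu+h$ under $P^\circ$ and $P_u$. Since $\log(1+x)\ge x-x^2$ for $|x|\le1/2$,
\begin{equation}\label{eq:LR}
\Lambda(h)=\E\Big[(1+\Delta)^{\nu+h}\Big(1-\frac{\rho\Delta}{1-\rho}\Big)^{m-\nu-h}\Big]\ge\E\exp\Big(\frac{h\Delta}{1-\rho}-(h+3\nu)\Delta^2\Big).
\end{equation}
For both tests we show that $\log\Lambda(h)\ge\delta^2s^2$ whenever $h\ge t$. This gives the required gain.

\subsection{The Single-Symbol Test}
Let $H$ count the samples equal to $1$, and put $t:=8s$. Here $m=q$, $\rho=1/n$, and $\Delta=\delta\xi_1$. The variable $\xi_1$ is symmetric, and it is nonzero with probability at least $2/3$. For $h\ge t$, \eqref{eq:LR} gives
\[
\log\Lambda(h)\ge\tfrac23\log\cosh(h\delta)-(h+3\nu)\delta^2\stackrel{(a)}{\ge}\delta^2\big(h(t/4-1)-3\nu\big)\stackrel{(b)}{\ge}\delta^2s^2 .
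\]
Step $(a)$ uses $\frac23\log\cosh x\ge\frac14\min\{x^2,x\}$ and $t\delta\le1$. Step $(b)$ uses $\nu\le s^2$. By \eqref{eq:level}, the level is at least $\frac14\exp(-Cs\log(1+ns/q))$.

\subsection{The Two-Batch Test}
Take two batches of $m:=\lfloor q/2\rfloor$ samples. Put
\[
\mu:=m/n,\qquad g:=\sqrt{1+\mu},\qquad b:=\min\{m,n\},
\]
so that $m\le bg^2\le2m$ and $g\le\sqrt2s$. Let $\cS$ be the set of symbols that occur more than $\mu$ times in the first batch. Then $|\cS|\le b$. Independently mark each sample $x$ of the second batch with probability
\[
\tfrac12\one\{x\in\cS\}+\frac{b-|\cS|}{2n},
\]
and let $H$ be the number of marks. Conditioning on $\xi$ and $\cS$ shows that $H$ has the required form, with
\[
\rho=\frac b{2n},\qquad\Delta=\frac{\delta Z}b,\qquad Z:=\sum_{x\in\cS}\xi_x .
\]
By \eqref{eq:qsmall},
\begin{equation}\label{eq:nu}
\frac{q^2}{18n}\le\nu g^2\le s^4,\qquad\frac\nu b\le s^2 .
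\end{equation}

Differentiating a binomial tail in its parameter gives
\[
\E Z=\lfloor n/2\rfloor\int_{(1-\delta)/n}^{(1+\delta)/n}m\,\Pr\big[\Bin(m-1,y)=\lfloor\mu\rfloor\big]\,dy .
\]
On this interval, $y\le17/32$ and $|(m-1)y-\lfloor\mu\rfloor|\le\delta\mu+2\le\sqrt\mu+2$. The probability in the integrand is therefore $\asymp1/g$. For $\mu\ge1$ this follows from Stirling's formula, and for $\mu<1$ the probability equals $(1-y)^{m-1}\asymp1$. Hence $\E Z\asymp\delta m/g$.

Given $\xi$, the indicators $\one\{x\in\cS\}$ have nonpositive covariances, because multinomial counts are negatively associated \cite{JP}. Splitting $Z$ according to the sign of $\xi_x$, we obtain $\mathrm{Var}(Z\mid\xi)\le2b$. The law of $Z$ does not depend on $\xi$. Thus
\[
\E\Delta\asymp\delta^2g,\qquad\E\Delta^2\le C\delta^4g^2+2\delta^2/b .
\]
Since $\delta^2g\le1/s$ and $bg\ge\sqrt m$, we have $\E\Delta^2\le\frac12\E\Delta$ when $C_1$ is large. By \eqref{eq:nu}, we also have $\nu\E\Delta^2\le C\delta^2s^2$.

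Now put $t:=K_1s^2/g$. For $h\ge t$, Jensen's inequality and \eqref{eq:LR} give
\[
\log\Lambda(h)\ge\tfrac12h\,\E\Delta-3\nu\E\Delta^2\ge(cK_1-C)\delta^2s^2\ge\delta^2s^2
\]
for a large constant $K_1$. The condition $1\le t\le m/8$ holds if $q\ge24K_1s^2$. By \eqref{eq:nu},
\[
t\log(1+t/\nu)\le t\log\Big(1+18K_1g\frac{ns^2}{q^2}\Big)\le18K_1^2s^2\log\Big(1+\frac{ns^2}{q^2}\Big).
\]
The level is therefore at least $\frac14\exp(-Cs^2\log(1+ns^2/q^2))$.

If $q\ge24K_1s^2$, both tests are available, and we take the one corresponding to the smaller term in \eqref{eq:J}. Otherwise we take the single-symbol test. It suffices because, by concavity of the logarithm,
\[
s^2\log\Big(1+\frac{ns^2}{q^2}\Big)\ge\frac{s^2}q\,s\log\Big(1+\frac{ns}q\Big)\ge\frac{s}{24K_1}\log\Big(1+\frac{ns}q\Big).
\]
This proves the proposition.

\section{Proof of Proposition~\ref{prop:local}}\label{app:local}
Let $N_i$ be the sum and $D_i$ the difference of the counts of the symbols $2i-1$ and $2i$. Put
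\[
Y_i:=(D_i^2-N_i)/2,\qquad W:=\sum_iY_i .
\]

\begin{lemma}\label{lem:tail}
There is a constant $C_3\ge1$ such that $P_u[W>C_3s^2]\le C_3e^{-J(s,q)/16}$ whenever $s\ge1$ and $J(s,q)\ge1$.
\end{lemma}
\begin{IEEEproof}
If $q<s$, then $W\le q^2/2<s^2$. Assume therefore that $J:=J(s,q)$ is finite.

First replace the sample size by a Poisson variable $N$ of mean $q$. The pairs $(N_i,D_i)$ are then independent. Each $N_i$ is Poisson with mean $\mu:=2q/n$, and $D_i$ is a sum of $N_i$ uniform signs. In particular, $\E Y_i=0$. Put $t:=J/(16s^2)$ and $\gamma(x):=x\log(1+x/\mu)$. The two terms of \eqref{eq:J} give, respectively,
\begin{equation}\label{eq:t}
te^t\le e^{16t}-1\le\frac{ns^2}{q^2},\qquad ts^2\le\frac{\gamma(s)}8 .
\end{equation}
The function $\gamma(x)$ increases and $\gamma(x)/x^2$ decreases. Therefore
\[
\psi_i:=t\min\{\max\{Y_i,0\},s^2\}\le t\min\{D_i^2,s^2\}\le\gamma(|D_i|)/8 .
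\]
We claim that
\begin{equation}\label{eq:onecell}
\E[Y_i^2e^{\psi_i}]\le C\mu^2e^t .
\end{equation}
Suppose that $\mu\ge1$. We have $\E e^{\theta D_i}=e^{\mu(\cosh\theta-1)}$. Chernoff's bound with $\theta=\log(1+x/\mu)$ gives $\Pr[|D_i|\ge x]\le2e^{-\gamma(x)/2}$. Hence $\E e^{2\psi_i}\le\E e^{\gamma(|D_i|)/4}\le3$. Moreover, $\E Y_i^4\le C\E N_i^4\le C\mu^4$. The Cauchy--Schwarz inequality now gives \eqref{eq:onecell}.

Suppose that $\mu<1$. We have $Y_i=0$ if $N_i\le1$, and $|Y_i|=1$ if $N_i=2$. Thus
\[
\E[Y_i^2e^{\psi_i}]\le\frac{\mu^2}2e^t+\sum_{j\ge3}\frac{\mu^j}{j!}\,j^4\Big(\frac{2j}\mu\Big)^{j/8}\le C\mu^2e^t ,
\]
which is again \eqref{eq:onecell}.

By \eqref{eq:t} and \eqref{eq:onecell}, $\Gamma:=\sum_i\E[Y_i^2e^{\psi_i}]\le Cs^2/t$. Since $ts^2=J/16\ge1/16$, Markov's inequality yields
\[
\Pr\big[\max_iY_i>s^2\big]\le\Gamma s^{-4}e^{-ts^2}\le Ce^{-J/16}.
\]
The variables $Y_i':=\min\{Y_i,s^2\}$ have nonpositive means. Using $e^y\le1+y+y^2e^{\max\{y,0\}}$, we get $\E\exp(t\sum_iY_i')\le e^{t^2\Gamma}\le e^{Cts^2}$. Combining Chernoff's bound with the last display shows that, in the Poisson model,
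\begin{equation}\label{eq:poisson}
\Pr[W>C's^2]\le C'e^{-J/16}
\end{equation}
for a constant $C'$.

We now return to $q$ samples. On the event $N\ge q$, split the Poisson sample into its first $q$ elements and the rest. Marking the statistics of the rest by a tilde, we have
\[
W^{(N)}=W^{(q)}+\sum_iD_i^{(q)}\tilde D_i+\tilde W .
\]
Given $N$, the variable $\tilde W$ is a sum of $\binom{N-q}2$ uncorrelated centered terms, each of variance at most $2/n$. So $\E[\tilde W^2\one\{N\ge q\}]\le q/n\le s^4$, where the last step uses \eqref{eq:Jupper}. Since $\Pr[N\ge q]\ge1/2$, the event $\{N\ge q,\ \tilde W\ge-2s^2\}$ has probability at least $1/4$. Exchanging the two symbols of every pair in the additional samples preserves this event and negates the cross term. Hence, given the first $q$ samples, the event $\{N\ge q,\ W^{(N)}\ge W^{(q)}-2s^2\}$ has probability at least $1/8$. The lemma follows from \eqref{eq:poisson}.
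\end{IEEEproof}

To prove the proposition, define $\theta$ by $\tanh\theta=\delta$. The function $x\mapsto\log\cosh\sqrt x$ is concave and vanishes at zero. Thus $\cosh(\theta D)\le(\cosh\theta)^{D^2}$ for integers $D$, and
\begin{equation}\label{eq:ell}
\ell=\prod_i\frac{\cosh(\theta D_i)}{(\cosh\theta)^{N_i}}\le(1-\delta^2)^{-W}.
\end{equation}
Let $\mathcal E:=\{W>C_3(64s)^2\}$. By Lemmas~\ref{lem:J}(i) and \ref{lem:tail}, $P_u[\mathcal E]\le C_3e^{-4J(s,q)}$. If $c_2$ is small, then $\ell\le1+C\delta^2s^2$ outside $\mathcal E$. Also, \eqref{eq:chi} and Lemma~\ref{lem:J}(iii) give $\E_u(\ell-1)^2\le4\delta^4s^4$. By the Cauchy--Schwarz inequality,
\[
\bar\E\phi-\E_u\phi=\E_u[\phi(\ell-1)]\le C\delta^2s^2\,\E_u\phi+2\delta^2s^2\sqrt{P_u[\mathcal E]} ,
\]
which is the desired bound.

\section{Proof of Theorem~\ref{thm:conv}}\label{app:conv}
Put $R:=9r$ and $s:=2s_{12R}$, so that $\Psi_{12R}(s)<1$. Let $\delta:=c_0/s$ for a small constant $c_0$. Fix a protocol and a value of its seed. Let $A_v$ be the event that $v$ raises an alarm. Put $A:=\bigcup_vA_v$ and $\alpha:=P_u[A]$. We shall prove that
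\begin{equation}\label{eq:goal}
\bar P[A]\le1.97\,\alpha+0.005 .
\end{equation}
Averaging over the seed then shows that a protocol of level at most $1/3$ rejects with probability less than $2/3$ under $\bar P$. It therefore fails on some $(2\delta/3)$-far pmf, which proves the theorem. Inequality \eqref{eq:goal} is trivial for $\alpha>0.51$, so we assume that $\alpha\le0.51$.

\subsection{Removing Redundant Alarms}
Order the nodes, let $d$ denote graph distance, and define
\[
A_v':=A_v\setminus\bigcup_{v'<v,\ d(v,v')\le2r}A_{v'},\qquad
A_v'':=A_v'\setminus\bigcup_{v'<v,\ d(v,v')\le6r}A'_{v'} .
\]
These events depend only on the samples in $\cB(v,3r)$ and $\cB(v,R)$, respectively. Let $N'$ and $N''$ count the events $A_v'$ and $A_v''$ that occur. The first node that raises an alarm survives both steps, so $A=\{N''\ge1\}$.

For events $E_1,E_2$ in a finite product probability space, let $E_1\square E_2$ be the set of outcomes for which there are two disjoint sets of coordinates whose values force $E_1$ and $E_2$, respectively. Reimer's inequality \cite{Reimer} states that $\Pr[E_1\square E_2]\le\Pr[E_1]\Pr[E_2]$. The nodes counted by $N'$ have disjoint $r$-balls, and the samples in each of these balls force $A$. By induction,
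\begin{equation}\label{eq:reimer}
P_u[N''\ge j]\le P_u[N'\ge j]\le\alpha^j .
\end{equation}
In particular, $\beta:=\sum_vP_u[A_v']\le\alpha/(1-\alpha)\le\alpha/0.49\le1.05$.

The nodes counted by $N''$ are pairwise more than $6r$ apart. For any fixed set of nodes with this property, the events $A_v'$ are independent. A union bound over such sets, as in \cite{ET}, gives $P_u[N''\ge j]\le\beta^j/j!$. Together with \eqref{eq:reimer}, this yields
\begin{align}
\E_uN''&\le\alpha+\alpha^2+\alpha^3+\sum_{j\ge4}\frac{\beta^j}{j!}\le1.771\,\alpha+0.061\,\beta\le1.9\,\alpha,\label{eq:m1}\\
\E_u(N'')^2&\le\sum_{j\ge1}(2j-1)\alpha^j=\frac{\alpha(1+\alpha)}{(1-\alpha)^2}\le4 .\label{eq:m2}
\end{align}

\subsection{Two Kinds of Nodes}
We index samples by $a$ and $a'$. Distances and the quantities $w_\rho(a)$ refer to the nodes that hold them. We omit the argument $s$ from $F$, $f$, and $\Psi$, so that $\Psi_\rho=\sum_af(w_\rho(a))$. Put $\bar w(a):=w_{6R}(a)$. By Lemma~\ref{lem:J}(ii),
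\[
F(\bar w(a))=\sum_{a'\colon d(a,a')\le6R}f(\bar w(a))\le\sum_{a'}f(w_{12R}(a'))<1 .
\]
Hence, by Lemma~\ref{lem:J}(iii), every sample $a$ satisfies
\begin{equation}\label{eq:wbar}
J(s,\bar w(a))\ge\log2,\qquad\bar w(a)^2/n\le2s^4 .
\end{equation}
Call a sample $a$ \emph{heavy} if
\begin{equation}\label{eq:heavy}
w_{2R}(a)>\bar w(a)\,F(\bar w(a)),
\end{equation}
and \emph{light} otherwise. Call a node $v$ heavy if $\cB(v,R)$ holds a heavy sample, and light otherwise. We treat heavy nodes by Proposition~\ref{prop:local} and light nodes by a second-moment bound.

\subsection{Heavy Nodes}
Choose a maximal set $\mathcal M$ of heavy samples at pairwise distances greater than $4R$. Assign each heavy node to a member of $\mathcal M$ within distance $5R$. Let $E_a$ be the union of the events $A_v''$ over the nodes assigned to $a$. It depends only on the $\bar w(a)$ samples within distance $6R$ of $a$. Moreover,
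\[
\sum_{a\in\mathcal M}e^{-2J(s,\bar w(a))}\le\sum_{a\in\mathcal M}F(\bar w(a))^2\stackrel{(a)}{\le}\sum_{a\in\mathcal M}w_{2R}(a)f(\bar w(a))\stackrel{(b)}{\le}\Psi_{8R}<1 .
\]
Step $(a)$ is \eqref{eq:heavy}. Step $(b)$ holds because the $2R$-balls around the members of $\mathcal M$ are disjoint, and because $w_{8R}(a')\ge\bar w(a)$ whenever $d(a,a')\le2R$. We also have $\sum_aP_u[E_a]\le\E_uN''\le1$. By \eqref{eq:wbar}, Proposition~\ref{prop:local} applies to each $E_a$ and gives
\begin{equation}\label{eq:heavybound}
\sum_{a\in\mathcal M}\bar P[E_a]\le\sum_{v\text{ heavy}}P_u[A_v'']+2C_2c_0^2 .
\end{equation}

\subsection{Light Nodes}
Let $N_0\le N''$ count the light nodes $v$ for which $A_v''$ occurs. Let $\mathfrak S$ be the family of nonempty sets of samples that lie in $\cB(v,R)$ for some light node $v$. If $\cS$ is nonempty and not in $\mathfrak S$, then $\ell_\cS$ is orthogonal to the indicator of $A_v''$ for every light $v$. By \eqref{eq:m2},
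\begin{equation}\label{eq:lightCS}
\bar\E N_0-\E_uN_0=\E_u\Big[N_0\sum_{\cS\in\mathfrak S}\ell_\cS\Big]\le2\Big(\sum_{\cS\in\mathfrak S}\E_u\ell_\cS^2\Big)^{1/2}.
\end{equation}
Each $\cS\in\mathfrak S$ consists of light samples at pairwise distances at most $2R$. Counting each set once for each of its elements shows that at most $\sum_{a\text{ light}}w_{2R}(a)^{2j-1}/(2j)!$ of these sets have size $2j$. Therefore
\begin{align*}
\sum_{\cS\in\mathfrak S}\E_u\ell_\cS^2
&\stackrel{(c)}{\le}\sum_{a\text{ light}}\frac{e^{\delta^4w_{2R}(a)^2/n}-1}{w_{2R}(a)}
\stackrel{(d)}{\le}\frac{2\delta^4}n\sum_{a\text{ light}}w_{2R}(a)\\
&\stackrel{(e)}{\le}\frac{2\delta^4}n\sum_a\bar w(a)^2f(\bar w(a))
\stackrel{(f)}{\le}4c_0^4\,\Psi_{6R}\le4c_0^4 .
\end{align*}
Step $(c)$ follows from \eqref{eq:ES}. Step $(d)$ holds because, by \eqref{eq:wbar}, each exponent is at most $2c_0^4\le1$. Step $(e)$ uses the definition of a light sample, and $(f)$ uses \eqref{eq:wbar} again.

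Combining this with \eqref{eq:m1}, \eqref{eq:heavybound}, and \eqref{eq:lightCS}, we conclude that
\[
\bar P[A]\le\sum_{a\in\mathcal M}\bar P[E_a]+\bar\E N_0\le1.9\,\alpha+(2C_2+4)c_0^2 .
\]
This implies \eqref{eq:goal} when $c_0$ is small.

\section{Proof of Theorem~\ref{thm:thr}}\label{app:thr}
\subsection{Achievability}
We may assume that $\Xi$ is large. Any threshold $1\le T'\le T$ among $k':=\lceil k/2\rceil$ nodes can be simulated: let $T-T'$ of the other nodes always raise an alarm, and keep the rest silent.

Let $T_0$ be a large constant. If $T\le T_0$, use $T'=1$ and Theorem~\ref{thm:ach}. Since $\log(1+k/T)\le2\log(1+k')$, Lemma~\ref{lem:J}(i) shows that the $k'$ nodes have resolution $s_0\ge\sigma/2$. This gives the claim.

For $T>T_0$, let each of the $k'$ nodes use a test of level $a/k'$ whose power against $\eps$-far pmfs is at least $(1+\gamma)a/k'$. Suppose that
\begin{equation}\label{eq:cheb}
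a\le T/4,\qquad\gamma\le1,\qquad\gamma\sqrt a\ge8 .
\end{equation}
Then $T':=\lceil a+2\sqrt a\rceil\le T$, and by Chebyshev's inequality both error probabilities are at most $1/4$. It remains to satisfy \eqref{eq:cheb} with $\eps^2\le C/\Xi$.

If $\sigma\ge2C_1^2$, apply Proposition~\ref{prop:test} with $s:=\sigma/(2C_1)$. We have $C_1J(s,q)\le J(\sigma/2,q)\le\log(1+k/T)$. Thus $q\ge C_1s$, and the level is at least $c_1T/(2k)$. Thin the test so that $a=c_1T/4$, and choose $\eps$ so that $\gamma=c_1\eps^2s^2=8/\sqrt a$. Then $\eps\le1/s$ if $T_0$ is large, and $\eps^2\le C/\Xi$.

If $\sigma<2C_1^2$, then $\Xi\asymp\sqrt{\min\{T,k\lambda\}}$, and $q\ge2$. Put $m:=\min\{q,\max\{2,\lfloor\sqrt n\rfloor\}\}$ and $x:=m(m-1)/n$, so that $c\min\{1,\lambda\}\le x\le1$. Reject if two of the first $m$ samples coincide. The level lies between $1-e^{-x/2}$ and $x/2$. This test is Schur-convex. By the majorization argument of Appendix~\ref{app:test}, its power against any $\eps$-far pmf is at least its power under $\bar P$ with $\delta=\eps/2$.

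When the $m$ samples are distinct, the identity in \eqref{eq:ell} reads $\ell=(1-\delta^2)^Y$, where $Y$ counts the pairs $\{2i-1,2i\}$ that are observed in full. Under $P_u$ and given distinctness, the samples form a uniform $m$-subset of $[n]$. For this subset, $x/2\le\E Y\le x$ and $\E[Y(Y-1)]\le(\E Y)^2$. Hence $\Pr[Y\ge1]\ge\E Y/(1+\E Y)\ge x/4$. Distinctness has probability at least $1/2$, so the power exceeds the level by at least $\delta^2x/8$. We may thus take $\gamma=\eps^2/16$ and, after thinning, $a=c\min\{T,k\lambda\}$. Then \eqref{eq:cheb} holds with $\eps^2\asymp1/\Xi$.

\subsection{Converse}
We first note that, for a sum $X$ of independent Bernoulli variables and an integer $j$,
\begin{equation}\label{eq:fact}
\E X\ge j-0.52\quad\Longrightarrow\quad\Pr[X\ge j]>1/3 .
\end{equation}
For a given mean, this probability is minimized by a binomial variable shifted by an integer \cite[Cor.~2.1]{Hoeffding}. It thus suffices to treat $X\sim\Bin(m,y)$ with $my=j-0.52$ and $1\le j\le m$. For $j=1$, the probability is at least $1-e^{-0.48}>1/3$. For $j=m$, it is $y^m\ge0.48$. For $1<j<m$, the median bound shows that it is at least $1/2$ when $my=j-0.3$. Its derivative in $my$ is the probability of an interior point of $\Bin(m-1,y)$, which is at most $1/2$. So it is at least $0.39$ when $my=j-0.52$.

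Let $\delta^2:=c_0/(1+\Xi)$ for a small constant $c_0$, and suppose that tests $\phi_1,\dots,\phi_k$ achieve the distance $2\delta/3$. Let $\alpha_i$ be their levels, and put
\[
V:=\sum_i\alpha_i(1-\alpha_i),\qquad G_i:=\bar\E\phi_i-\alpha_i .
\]
By \eqref{eq:fact}, $\sum_i\alpha_i<T-0.52$. Applying \eqref{eq:fact} to the number of silent nodes for each fixed $z$, and then averaging, gives $\sum_i\bar\E\phi_i>T-0.48$. When $V$ is large, the Berry--Esseen theorem also gives $T-\sum_i\alpha_i\ge c\sqrt V$. Together these show that
\begin{equation}\label{eq:gain}
\sum_iG_i\ge c\sqrt{1+V},
\end{equation}
with $c$ independent of $c_0$.

Since $J(2\sigma,q)>\log(1+k/T)\ge\log3$, Lemma~\ref{lem:J}(iii) gives $\sqrt\lambda\le6\sigma^2$. Hence $\sqrt\lambda\le6\Xi$ and $\delta^4\lambda\le1$. By \eqref{eq:chi} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Gi}
G_i\le2\delta^2\sqrt{\lambda\,\alpha_i(1-\alpha_i)} .
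\end{equation}
If $\Xi=\sqrt{k\lambda}$, this gives $\sum_iG_i\le2c_0\sqrt V$, which contradicts \eqref{eq:gain}.

Suppose therefore that $\Xi=\sqrt T\sigma^2$. Fewer than $2T$ nodes have $\alpha_i>1/2$. By \eqref{eq:Gi}, they contribute at most $2\delta^2\sqrt{2\lambda TV}\le Cc_0\sqrt V$ to $\sum_iG_i$. For the other nodes, put
\[
y:=1+\log\frac{2T}{1+V}\ge1,\qquad s:=2y\sigma .
\]
By Lemma~\ref{lem:J}(i), $J(s,q)\ge y\log(1+k/T)\ge\log(k/(1+V))$. Also $y^2\le C\sqrt{T/(1+V)}$, so that $\delta^2s^2\le Cc_0/\sqrt{1+V}$. Proposition~\ref{prop:local} applies and yields
\[
\sum_{i\colon\alpha_i\le1/2}G_i\le C_2\delta^2s^2\big(2V+ke^{-2J(s,q)}\big)\le Cc_0\sqrt{1+V}.
\]
For small $c_0$ this again contradicts \eqref{eq:gain}. Hence $\eps^*_{\mathrm{thr}}\ge2\delta/3$, which completes the proof.

\end{document}
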